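# Segre numbers of Hilbert schemes of K3 surfaces from Serre duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short direct proof of the Marian–Oprea–Pandharipande formula for the top Segre class of a tautological bundle on the Hilbert scheme of points of a K3 surface. Serre duality gives a quadratic identity for an Atiyah class, and the formula follows by expanding a determinant. The computation takes place on the given surface and needs no universality theorem.

## 1. Introduction

Let $X$ be a smooth complex projective K3 surface and $H$ any line bundle on $X$. The tautological bundle $H^{[n]}$ on the Hilbert scheme $X^{[n]}$ has fibre $H^0(H|_Z)$ at $Z$. Write $s=1/c$ for the total Segre class.

**Theorem** (Marian–Oprea–Pandharipande [MOP1]). *If $H^2=2\ell$, then*
$$
N(H):=\int_{X^{[n]}}s_{2n}(H^{[n]})=2^n\binom{\ell-2n+2}{n}.
$$

This is the K3 case of a conjecture of Lehn [L].

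**Previous proofs.** The proof in [MOP1] uses localization of reduced virtual classes on Quot schemes to find values of $\ell$ for which $N(H)$ vanishes. The simplest proof known to us is Voisin's [V]. It has four ingredients:

1. the universality theorem of Tikhomirov [T] and Ellingsrud–Göttsche–Lehn [EGL], by which the Segre numbers of any surface depend only on four intersection numbers;
2. the existence of K3 surfaces of Picard rank one in every positive even degree;
3. a Brill–Noether argument with rank two sheaves, after Lazarsfeld, which shows on those surfaces that $H^{[n]}$ is globally generated in a suitable range and so yields the vanishings;
4. a combinatorial reconstruction of the formula from the vanishings.

The higher rank generalization in [MOP2] follows the same strategy. The formulas of Göttsche and Mellit [GM] for arbitrary surfaces also rely on universality.

**What is new.** The proof below uses none of these four ingredients, and no virtual classes or localization. They are replaced by one identity, the Lemma of §3, which is a formal consequence of Serre duality. The binomial coefficient then appears directly as a trace, so it does not have to be recovered from its zeros. Riemann–Roch fixes the constant $2^n$. Apart from Riemann–Roch and Serre vanishing, we quote only the textbook facts listed in §2.

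**Sources of ideas.** Contracting Atiyah classes with a symplectic form is the construction of Rozansky–Witten [RW] and Kapranov [K], which we use in the derived form of Roberts–Willerton [RoW]. The symplectic form is Mukai's [M]. The Lemma is modelled on the fact that the Casimir element of $\mathfrak{gl}(V)$ acts on $V\otimes V$ as the flip, familiar from weight systems [BN]. No theorem from these papers is needed. To our knowledge, the Lemma and its application to Segre numbers are new.

## 2. Set-up

Fix $n\ge1$. Let $M=X^{[n]}$, with tangent bundle $T$ and cotangent bundle $\Omega$. Let $\pi:M\times X\to M$ be the projection, $\mathcal Z\subset M\times X$ the universal subscheme, and $\mathcal I$ its ideal sheaf. We suppress pull-backs from $X$. Tensor products, duals and $\mathcal End\,\mathcal E=\mathcal E\otimes\mathcal E^\vee$ are derived. For $u\in H^i(M,U)$ and $v\in H^j(M,V)$, we write $u\otimes v\in H^{i+j}(M,U\otimes V)$ for the cup product.

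We use the following standard facts; see [HL, §§4.5, 10.1, 10.2] and [A].

**(a) The Hilbert scheme.** $M$ is smooth, connected and projective of dimension $2n$. For $Z\in M$, the spaces $\operatorname{Hom}(I_Z,I_Z)$ and $\operatorname{Ext}^2(I_Z,I_Z)$ are one-dimensional, and the Kodaira–Spencer map $T_Z\to\operatorname{Ext}^1(I_Z,I_Z)$ is an isomorphism.

**(b) Serre duality.** Fix a generator $\epsilon$ of $H^2(X,\mathcal O_X)$. Then $R\pi_*\mathcal O=\mathcal O_M\otimes H^*(X,\mathcal O_X)$ has basis $1,\epsilon$. Let $\int_X:R\pi_*\mathcal O\to\mathcal O_M[-2]$ be the coefficient of $\epsilon$. For a perfect complex $\mathcal K$ on $M\times X$, cup product and evaluation followed by $\int_X$ give a perfect pairing
$$R\pi_*\mathcal K\otimes R\pi_*(\mathcal K^\vee)\to\mathcal O_M[-2].$$
On each fibre this is Serre duality on $X$.

**(c) Atiyah classes.** Let $\mathcal E$ be a coherent sheaf on $M\times X$, flat over $M$. Its sequence of 1-jets in the direction of $M$ defines a class
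$$\operatorname{at}(\mathcal E)\in\operatorname{Ext}^1(\mathcal E,\pi^*\Omega\otimes\mathcal E)=\operatorname{Hom}(T[-1],R\pi_*\mathcal End\,\mathcal E).$$
This class induces the Kodaira–Spencer maps, and its trace is $\operatorname{at}(\det\mathcal E)$. The jet sequence commutes with tensoring by line bundles from $X$. It also commutes with $R\pi_*$, by flat base change to the first-order neighbourhood of the diagonal of $M$.

**(d) Chern classes.** Let $F$ be a vector bundle on $M$ with Atiyah class $\alpha\in H^1(M,\Omega\otimes\mathcal End\,F)$. The invariant polynomial $x\mapsto\operatorname{tr}\Lambda^px$, applied to $\alpha$, gives $c_p(F)\in H^p(M,\Omega^p)$, up to the $p$-th power of a universal nonzero constant.

Call $H$ *positive* if $H$ and $\mathcal E:=\mathcal I\otimes H$ have no higher direct images under $\pi$. In that case $F:=\pi_*\mathcal E$ sits in an exact sequence
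$$0\to F\to H^0(X,H)\otimes\mathcal O_M\to H^{[n]}\to0 .$$
So $F$ is a vector bundle, and
$$
m:=\operatorname{rk}F=\chi(H)-n,\qquad N(H)=\int_Mc_{2n}(F).
$$
Let $\alpha$ be the Atiyah class of $F$. Multiplication by $\epsilon$ is a morphism $\mathcal E\to\mathcal E[2]$, and its direct image is a class
$$\nu\in H^2(M,\mathcal End\,F).$$
Since $\epsilon^2\in H^4(X,\mathcal O_X)=0$, we have $\nu^2=0$. Finally, let $P$ be the flip of $F\otimes F$.

## 3. The square of the Atiyah class

**Lemma.** *There is a nondegenerate skew-symmetric tensor $\theta\in H^0(M,T\otimes T)$, independent of $H$, such that for every positive $H$ the contraction of $\alpha\otimes\alpha$ with $\theta$ is*
$$
\theta(\alpha\otimes\alpha)=(P-1)\circ(\nu\otimes1+1\otimes\nu)\qquad\text{in }H^2(M,\mathcal End(F\otimes F)).
$$

*Proof.* Put $A=R\pi_*\mathcal End\,\mathcal E$ and $B=R\pi_*\mathcal O$. By (b), $A$ carries the perfect symmetric pairing $\langle x,y\rangle=\int_X\operatorname{tr}(xy)$. Since $\mathcal E$ has rank one, the identity and the trace give an orthogonal decomposition $A=B\oplus A_0$ into scalar and traceless parts, and the pairing on $B$ is $\int_Xxy$.

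The sheaf $\mathcal I$ is trivial outside codimension two, so $\det\mathcal E=H$ is pulled back from $X$. By (c), $\operatorname{at}(\mathcal E)$ therefore maps $T[-1]$ into $A_0$. By (a), this map is an isomorphism on every fibre, hence an isomorphism. Thus we have an orthogonal decomposition
$$
A=B\oplus T[-1]. \tag{1}
$$
Neither the pairing nor the decomposition changes when $H$ changes.

Each $Q\in\{A,\,B,\,T[-1]\}$ has a *Casimir element* $\mathcal O_M[-2]\to Q\otimes Q$, the inverse of its pairing. (For a vector space this is $\sum e_i\otimes e^i$, with $e_i,e^i$ dual bases.) The action of $A$ on $F$ restricts to a morphism $Q\to\mathcal End\,F$, which carries the Casimir element to a class
$$\gamma_Q\in H^2(M,\mathcal End\,F\otimes\mathcal End\,F).$$

The Casimir element of $B$ is $\epsilon\otimes1+1\otimes\epsilon$, so
$$\gamma_B=\nu\otimes1+1\otimes\nu .$$
The Casimir element of $T[-1]$ is a nondegenerate tensor $\theta\in H^0(M,T\otimes T)$, which is skew-symmetric because the shift is odd. By (c), $T[-1]$ acts on $F$ through $\alpha$. Hence $\gamma_{T[-1]}=\theta(\alpha\otimes\alpha)$, where any overall sign from the conventions for shifts is absorbed into $\theta$. Now (1) gives
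$$\gamma_A=\gamma_B+\theta(\alpha\otimes\alpha).$$
Since $P$ commutes with $\gamma_B$, it remains to show that $\gamma_A=\gamma_B\circ P$.

Let $G=R\pi_*(\mathcal E^\vee)$, so that $G=F^\vee[-2]$ by (b). We may then regard $\gamma_A$ and $\gamma_B$ as morphisms
$$F\otimes G\otimes F\otimes G\to\mathcal O_M[-2].$$
Denote the four arguments by $s,\varphi,t,\psi$. Formulas in these letters abbreviate morphisms composed of cup products, evaluations and permutations of factors. We may compute with them because cup product is natural, associative and commutative. No signs arise, since $F$ and $G$ sit in even degrees.

Cup product gives morphisms $F\otimes G\to A$ and $F\otimes G\to B$, written $s\otimes\varphi$ and $\varphi(s)$. They are the transposes of the actions of $A$ and $B$ on $F$, because
$$
\int_X\varphi(xs)=\langle x,\,s\otimes\varphi\rangle\quad(x\text{ in }A),\qquad
\int_X\varphi(xs)=\langle x,\,\varphi(s)\rangle\quad(x\text{ in }B).
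$$
The defining property $\sum\langle e_i,u\rangle\langle e^i,v\rangle=\langle u,v\rangle$ of a Casimir element therefore gives
$$
\begin{aligned}
\gamma_A(s,\varphi,t,\psi)&=\langle s\otimes\varphi,\ t\otimes\psi\rangle=\int_X\varphi(t)\,\psi(s),\\
\gamma_B(s,\varphi,t,\psi)&=\langle\varphi(s),\ \psi(t)\rangle=\int_X\varphi(s)\,\psi(t).
\end{aligned}
$$
These differ by exchanging $s$ and $t$, so $\gamma_A=\gamma_B\circ P$. ∎

## 4. Proof of the theorem

### Step 1. Expanding the determinant

Let $V$ be a vector space of dimension $m$. For $U\in\operatorname{End}(V)^{\otimes p}=\operatorname{End}(V^{\otimes p})$, set
$$D_p(U)=\sum_{w\in S_p}\operatorname{sgn}(w)\operatorname{tr}(w\circ U).$$
This is a symmetric multilinear form on $\operatorname{End}V$, with $D_p(x,\dots,x)=p!\operatorname{tr}\Lambda^px$. It satisfies
$$
D_p(w\circ U)=\operatorname{sgn}(w)\,D_p(U), \tag{2}
$$
$$
D_{p+1}(x_1,\dots,x_p,y)=\operatorname{tr}(y)\,D_p(x_1,\dots,x_p)-\sum_{i=1}^pD_p(x_1,\dots,x_iy,\dots,x_p). \tag{3}
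$$
Identity (2) is immediate. For (3), note that the term of a permutation is a product of traces, one for each cycle, and that $p+1$ is either fixed or follows some $i\le p$ in its cycle. Taking for $V$ the fibres of $F$, we obtain identities between bundle maps, which we may apply to cohomology classes.

Assume that $H$ is positive. We compute the class
$$\theta^{\otimes n}\big(D_{2n}(\alpha^{\otimes2n})\big)=D_{2n}\big(\theta(\alpha\otimes\alpha)^{\otimes n}\big)\in H^{2n}(M,\mathcal O_M) \tag{4}$$
from each side.

*The left side.* Since $D_{2n}$ is symmetric and $\alpha$ has odd degree, the class $D_{2n}(\alpha^{\otimes 2n})\in H^{2n}(M,\Omega^{\otimes2n})$ is alternating. So it lies in the direct summand $H^{2n}(M,\Omega^{2n})\cong\mathbb C$, where by (d) it is $N(H)$ times a fixed generator. On $\Omega^{2n}$, contraction with $\theta^{\otimes n}$ is a nonzero multiple of the Pfaffian of $\theta$, so it is an isomorphism onto $\mathcal O_M$. Thus (4) equals $N(H)\,\omega$ for a generator $\omega$ of $H^{2n}(M,\mathcal O_M)$ that does not depend on $H$.

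*The right side.* Substitute the Lemma. By (2), each of the $n$ factors $P-1$ contributes $-2$. By symmetry of $D_{2n}$, each factor $\nu\otimes1+1\otimes\nu$ may then be replaced by $2\,\nu\otimes 1$. So (4) equals
$$(-4)^n\,D_{2n}(\underbrace{\nu,\dots,\nu}_n,\underbrace{1,\dots,1}_n).$$
For $y=1$, the right side of (3) is $(m-p)D_p(x_1,\dots,x_p)$. Removing the $n$ identity matrices therefore produces the factor
$$(m-2n+1)\cdots(m-n)=n!\binom{m-n}{n}.$$
Since $\nu^2=0$, identity (3) also gives $D_n(\nu,\dots,\nu)=(\operatorname{tr}\nu)^n$. As $m=\chi(H)-n$, we conclude that
$$
N(H)\,\omega=(-4)^n\,n!\,\binom{\chi(H)-2n}{n}\,(\operatorname{tr}\nu)^n. \tag{5}
$$

### Step 2. Fixing the constant

Now let $H$ be arbitrary. Choose a very ample line bundle $L$ and put $H_k=H\otimes L^k$. By Serre vanishing, $H_k$ is positive for $k\gg0$. Let $F_k$ and $\nu_k$ be the corresponding bundles and classes.

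By Serre duality there are $a\in H^0(X,L)$ and $b\in H^2(X,L^{-1})$ with $ab=\epsilon$. They induce morphisms $a:F_k\to F_{k+1}$ and $b:F_{k+1}\to F_k[2]$ with $ba=\nu_k$ and $ab=\nu_{k+1}$. Hence $\operatorname{tr}\nu_k=\operatorname{tr}\nu_{k+1}$. By (5), there is a constant $C$ such that
$$
N(H_k)=C\binom{\chi(H_k)-2n}{n}\qquad\text{for all }k\gg0. \tag{6}
$$
The right side is a polynomial in $k$, in which the coefficient of $k^{2n}$ is $C\,(L^2/2)^n/n!$.

For the left side, put $\lambda=c_1(L)$. Grothendieck–Riemann–Roch gives, for every $k$,
$$\operatorname{ch}(H_k^{[n]})=\pi_*\big(\operatorname{ch}(\mathcal O_{\mathcal Z})\,e^{c_1(H)+k\lambda}\operatorname{td}_X\big).$$
Here $\operatorname{ch}(\mathcal O_{\mathcal Z})$ is $[\mathcal Z]$ plus terms of higher degree. So $\operatorname{ch}_j(H_k^{[n]})$ is a polynomial in $k$ of degree at most $j$, and its coefficient of $k^j$ is $\pi_*([\mathcal Z]\lambda^j)/j!$. The universal cycle $[\mathcal Z]$ is pulled back along the birational Hilbert–Chow map $M\to X^n/S_n$. Therefore this coefficient is the pull-back of $(\lambda_1^j+\dots+\lambda_n^j)/j!$, where $\lambda_i$ is $\lambda$ on the $i$-th factor.

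Thus $N(H_k)$ is a polynomial in $k$, and its coefficient of $k^{2n}$ is computed as if the Chern roots were $\lambda_1,\dots,\lambda_n$. That coefficient is
$$\frac1{n!}\int_{X^n}\prod_{i=1}^n\frac1{1+\lambda_i}=\frac{(L^2)^n}{n!}.$$
Comparing the two sides gives $C=2^n$. Being an identity of polynomials, (6) also holds at $k=0$. Since $\chi(H)=\ell+2$, this is the theorem. ∎

**Remark (an independent check).** Replace $D_{2n}$ by $\operatorname{tr}^{\otimes 2n}$ in Step 1. The trace of the right side of the Lemma is $(2-2m)\operatorname{tr}\nu$. With the normalization found in Step 2, we get
$$\int_{X^{[n]}}c_1(H^{[n]})^{2n}=\frac{(2n)!}{2^n\,n!}\,\big(H^2-2(n-1)\big)^n,$$
which agrees with the Beauville–Fujiki formula.

## References

[A] M. F. Atiyah, *Complex analytic connections in fibre bundles*, Trans. Amer. Math. Soc. 85 (1957), 181–207.

[BN] D. Bar-Natan, *On the Vassiliev knot invariants*, Topology 34 (1995), 423–472.

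[EGL] G. Ellingsrud, L. Göttsche, M. Lehn, *On the cobordism class of the Hilbert scheme of a surface*, J. Algebraic Geom. 10 (2001), 81–100.

[GM] L. Göttsche, A. Mellit, *Refined Verlinde and Segre formula for Hilbert schemes*, arXiv:2210.01059.

[HL] D. Huybrechts, M. Lehn, *The Geometry of Moduli Spaces of Sheaves*, 2nd ed., Cambridge University Press, 2010.

[K] M. Kapranov, *Rozansky–Witten invariants via Atiyah classes*, Compositio Math. 115 (1999), 71–113.

[L] M. Lehn, *Chern classes of tautological sheaves on Hilbert schemes of points on surfaces*, Invent. Math. 136 (1999), 157–207.

[MOP1] A. Marian, D. Oprea, R. Pandharipande, *Segre classes and Hilbert schemes of points*, Ann. Sci. Éc. Norm. Supér. 50 (2017), 239–267.

[MOP2] A. Marian, D. Oprea, R. Pandharipande, *Higher rank Segre integrals over the Hilbert scheme of points*, J. Eur. Math. Soc. 24 (2022), 2979–3015.

[M] S. Mukai, *Symplectic structure of the moduli space of sheaves on an abelian or K3 surface*, Invent. Math. 77 (1984), 101–116.

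[RoW] J. Roberts, S. Willerton, *On the Rozansky–Witten weight systems*, Algebr. Geom. Topol. 10 (2010), 1455–1519.

[RW] L. Rozansky, E. Witten, *Hyper-Kähler geometry and invariants of three-manifolds*, Selecta Math. 3 (1997), 401–458.

[T] A. S. Tikhomirov, *Standard bundles on a Hilbert scheme of points on a surface*, in *Algebraic Geometry and its Applications* (Yaroslavl', 1992), Vieweg, 1994, 183–203.

[V] C. Voisin, *Segre classes of tautological bundles on Hilbert schemes of surfaces*, Algebr. Geom. 6 (2019), 186–195.
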